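\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\val}{\operatorname{profit}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\PD}{\textsc{ProductDesign}}

\title{\MakeUppercase{Faster Algorithms for Marketing-Mix Optimization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of choosing the price and the $d$ qualities of a product so as to earn the most profit from $n$ customers is revisited. For every constant $d$, a deterministic $(1-\eps)$-approximation algorithm is given that runs in
\[
  O\bigl(n\log n+n\,\eps^{-(d-1)/2}\log^{O(1)}(1/\eps)\bigr)
\]
time on arbitrary markets. The previous algorithm was randomized and took $O(\eps^{-(2d+1)}n(\log n)^d+n(\log n)^{d+1})$ time. The new bound is optimal for every fixed $\eps<1/2$, and it is shown that any smaller exponent of $1/\eps$ would polynomially beat exhaustive search for $(d+1)$-cliques. The exact problem with $d=2$ is solved in truly subquadratic time by a reduction to $(\max,+)$-convolution, and a reduction in the other direction is also given.
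\end{abstract}

\section{Introduction}

A manufacturer entering a market has to decide what to build and what to charge for it. Gudmundsson, Morin and Smid \cite{gms} gave this decision a geometric form. A \emph{product} has a price $p$ and qualities $q_1,\ldots,q_d$, and each unit costs $q_1+\cdots+q_d$ to make. A \emph{market} is a multiset of $n$ \emph{customers}. Each customer has a highest acceptable price and a lowest acceptable value of every quality, and buys the product if all these conditions hold. The $\PD(d)$ problem asks for the product that makes the most profit.

It is convenient to treat price and quality alike. Let $D=d+1$, and write products and customers as points $(p,-q_1,\ldots,-q_d)\in\R^D$. Customer $c$ then buys product $x$ exactly when $x\le c$ in every coordinate. The \emph{margin}, \emph{sales} and \emph{profit} of $x$ are
\[
  s(x)=\sum_{j=1}^D x_j,\qquad f(x)=|\{c: x\le c\}|,\qquad \val(x)=s(x)f(x)\enspace .
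\]
We write $\opt$ for the maximum profit, and assume that some customer has positive margin, since otherwise $\opt=0$. A market is \emph{Pareto optimal} if no customer is strictly smaller than another in all $D$ coordinates. This is assumed in \cite{gms}, but our algorithms do not need it. Throughout, $d$ is a constant and the model is the real RAM, without the floor function.

Gudmundsson \emph{et al.}\ solve $\PD(1)$ in $O(n\log n)$ time, and prove that $\Omega(n\log n)$ time is needed in the algebraic decision tree model even to obtain more than half of $\opt$. For larger $d$ they use the depth approximation of Aronov and Har-Peled \cite{ah} to get Monte-Carlo $(1-\eps)$-approximations in $O(\eps^{-3}n(\log n)^2)$ time for $d=2$, and in $O(\eps^{-(2d+1)}n(\log n)^d+n(\log n)^{d+1})$ time in general. Their exact bound is $O(n^d\log n)$, and they leave open whether $d=2$ admits a subquadratic algorithm. We know of no later improvement to these bounds.

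Section~\ref{sec:prune} shows how to discard most candidate products. Section~\ref{sec:approx} uses this to obtain our main result, a deterministic approximation algorithm that takes $O(n\log n)$ time for every fixed $d$ and $\eps$ (Theorem~\ref{thm:approx}). It also gives a reduction that matches the algorithm's exponent of $1/\eps$ for arbitrary markets, and comes within $1/d$ of it for Pareto-optimal ones (Theorem~\ref{thm:clique}). Section~\ref{sec:exact} improves the exact bound for every $d\ge2$, with a truly subquadratic algorithm for $d=2$. Section~\ref{sec:conclusion} discusses what remains open.

\section{Pruning the set of products}
\label{sec:prune}

In this section the market consists of $m$ distinct points, each with a multiplicity, and $\Ot$ hides powers of $\log m$. A range tree \cite{b}, built in $\Ot(m)$ time, evaluates $f$ at any point in $\Ot(1)$ time.

Let $U_j$ be the set of $j$th coordinates of the customers, and let $U=U_1\times\cdots\times U_D$. Once an axis $j$ is fixed, we write a product as $(u,y)$, where $u$ is its $j$th coordinate and $y\in\R^{D-1}$ holds the others. Similarly, a customer $c$ is $(c_j,c_{-j})$. The \emph{best response} to $y$ is the largest $u\in U_j$ that maximizes $\val(u,y)$.

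\begin{lem}\label{lem:discrete}
There is an optimal product $x^*\in U$ each of whose coordinates is the best response to the others.
\end{lem}

\begin{proof}
Replacing a profitable product by the coordinatewise minimum of its buyers gives a point of $U$ with at least the same profit. Take $x^*$ to be the lexicographically largest optimal product in $U$.
\end{proof}

A function $g$ is \emph{supermodular} if $g(x\vee x')+g(x\wedge x')\ge g(x)+g(x')$, where $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. The indicator of $x\le c$ is supermodular, and therefore so is $f$. The next lemma is a standard consequence of Topkis's monotonicity argument \cite{t}.

\begin{lem}\label{lem:super}
Let $X_1,\ldots,X_D$ be sorted lists of total size $L$. A supermodular function $g$ on $X_1\times\cdots\times X_D$ can be maximized with $O(L(\log 2L)^{D-1})$ evaluations and other operations.
\end{lem}

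\begin{proof}
For $D=1$, scan the list. Otherwise let $u$ be the median of $X_1$ and find, by induction, a maximizer $y^\circ$ of $g(u,\cdot)$. For $v>u$ and any $y$,
\[
  g(v,y\vee y^\circ)\ge g(v,y)+g(u,y^\circ)-g(u,y\wedge y^\circ)\ge g(v,y)\enspace ,
\]
and symmetrically $g(v,y\wedge y^\circ)\ge g(v,y)$ for $v<u$. It therefore suffices to recurse on $\{v>u,\ y\ge y^\circ\}$ and on $\{v<u,\ y\le y^\circ\}$. These two subproblems share at most one element of each list, and there are at most $|X_1|$ subproblems at any depth. Hence the subproblems at each of the $O(\log 2L)$ depths have total size $O(L)$.
\end{proof}

Profit is not supermodular, but it has a monotonicity property of its own. The following extends \cite[Lemma~2]{gms}.

\begin{lem}\label{lem:monotone}
Let $u<u'$ and $y\le y'$, and suppose that $f(u,y)-f(u',y)=f(u,y')-f(u',y')$. Then
\[
  \val(u,y)-\val(u',y)\le\val(u,y')-\val(u',y')\enspace .
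\]
\end{lem}

\begin{proof}
Let $\Delta\ge0$ be the common difference in sales. The left side equals $s(u,y)\Delta-(u'-u)f(u',y)$, and the right side is the same expression with $y'$ in place of $y$. Now use $s(u,y)\le s(u,y')$ and $f(u',y)\ge f(u',y')$.
\end{proof}

We apply this along a chain of boxes, in the style of monotone matrix searching \cite{smawk}.

\begin{lem}\label{lem:chain}
Fix an axis $j$. Let $Y_1,\ldots,Y_t\subset\R^{D-1}$, $t\le m$, be boxes such that the top corner of each is at most the bottom corner of the next. In $\Ot(m)$ time one can compute $t$ subsets of $U_j$, of total size $\Ot(m)$, the $i$th of which contains the best response to every $y\in Y_i$.
\end{lem}

\begin{proof}
A recursive call receives a range $Y_a,\ldots,Y_b$ and a set $X\subseteq U_j$ containing the best response to every point of these boxes. Let $y^-$ be the bottom corner of $Y_a$ and $y^+$ the top corner of $Y_b$. The call also receives the set $W$ of \emph{undecided} points of the market, namely those $c$ with $c_{-j}\ge y^-$ and $c_{-j}\not\ge y^+$. We start with the whole range and $X=U_j$. If $a=b$, we output $X$.

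Otherwise let $i=\lfloor(a+b)/2\rfloor$, and let $y^\circ$ be the top corner of $Y_i$. Break the sorted list $X$ immediately after each value $c_j$ with $c\in W$. This gives at most $|W|+1$ \emph{runs}. If $u<u'$ are in the same run, then $f(u,y)-f(u',y)$ counts the customers with $u\le c_j<u'$ and $c_{-j}\ge y$. None of these is undecided, so the count is the same for all $y^-\le y\le y^+$, and Lemma~\ref{lem:monotone} applies.

In each run, find the largest $u^\circ$ that maximizes $\val(\cdot,y^\circ)$ over the run. Let $u$ be another element of the run. If $u<u^\circ$ and $y^-\le y\le y^\circ$, then $\val(u,y)\le\val(u^\circ,y)$. If $u>u^\circ$ and $y^\circ\le y\le y^+$, then $\val(u,y)<\val(u^\circ,y)$. In neither case is $u$ the best response to $y$. We therefore pass the elements $u\ge u^\circ$ of each run to $Y_a,\ldots,Y_i$, and the elements $u\le u^\circ$ to $Y_{i+1},\ldots,Y_b$.

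A point that is undecided for either half belongs to $W$. It has $c_{-j}\not\ge y^\circ$ if it is undecided for the first half, and $c_{-j}\ge y^\circ$ if it is undecided for the second. Thus the sets $W$ at any one depth are disjoint. Only one element per run is duplicated, so the total size of the sets $X$ grows by at most $m+t$ from one depth to the next. There are $O(\log m)$ depths, and a call takes $\Ot(|X|+|W|)$ time.
\end{proof}

A \emph{slab} on axis $j$ is a nonempty set $J$ of consecutive elements of $U_j$. A customer $c$ \emph{cuts} $J$ if $\min J\le c_j<\max J$. Suppose that every $U_j$ is partitioned into at most $\tau\le m$ slabs. A \emph{cell} is a product of one slab from each axis, and a \emph{column} along axis $j$ is a product of one slab from each of the other axes.

\begin{lem}\label{lem:columns}
In $\Ot(m\tau^{D-2})$ time one can compute, for every axis $j$ and every column $Y$ along it, a set $X_j(Y)\subseteq U_j$ that contains the best response to each $y\in Y$. These sets have total size $\Ot(m\tau^{D-2})$.
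\end{lem}

\begin{proof}
Index the columns along axis $j$ by vectors in $\{1,\ldots,\tau\}^{D-1}$. They fall into $O(\tau^{D-2})$ \emph{diagonals}, in which successive indices differ by $(1,\ldots,1)$. Apply Lemma~\ref{lem:chain} to each diagonal.
\end{proof}

For a cell $\gamma=J_1\times\cdots\times J_D$, let $X_j(\gamma)=J_j\cap X_j(Y)$, where $Y$ is the product of the slabs other than $J_j$. Call $\gamma$ \emph{live} if all $D$ of these sets are nonempty. Its \emph{candidates} are the points of $X_1(\gamma)\times\cdots\times X_D(\gamma)$, and its \emph{size} is $\sum_j|X_j(\gamma)|$. By Lemmas~\ref{lem:discrete} and~\ref{lem:columns}, $x^*$ is a candidate of a live cell. The live cells have total size $\Ot(m\tau^{D-2})$, and sorting lists them within the same time bound.

\section{An $O(n\log n)$ time approximation algorithm for constant $d$}
\label{sec:approx}

We first treat a market that lies in a cube. The idea is that, within a cell of relative width $1/\tau$, profit is supermodular up to an error of order $1/\tau^2$.

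\begin{lem}\label{lem:additive}
Let $\tau\ge2$ be an integer. Suppose that a market of $m$ customers lies in a cube of side $h$, all of whose points have positive margin. A product in the cube whose profit is within $(D^2+D)mh/\tau^2$ of optimal can be found in $O(m\log m+m\tau^{D-2}\log^{O(1)}\tau)$ time.
\end{lem}

\begin{proof}
Using binary search, round every customer down to the grid of spacing $h/\tau^2$ anchored at the bottom corner of the cube. This does not increase the sales of any product. An optimal product, rounded in the same way, keeps all its buyers, so the optimum falls by at most $Dmh/\tau^2$. After merging equal points we have at most $(\tau^2+1)^D$ distinct ones, so the logarithms hidden in Section~\ref{sec:prune} are $O(\log\tau)$.

Partition each $U_j$ greedily, from left to right, into maximal slabs that have length at most $h/\tau$ and are cut by at most $m/\tau$ customers. Each of the two conditions ends a slab fewer than $\tau$ times, so there are at most $2\tau$ slabs per axis. Compute the live cells. For a live cell with bottom corner $a$, define
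\[
  g(x)=s(a)f(x)+f(a)s(x)-s(a)f(a)\enspace .
\]
This function is supermodular, because $s(a)>0$ and $s$ is linear. Moreover, for every $x$ in the cell,
\[
  g(x)-\val(x)=\bigl(s(x)-s(a)\bigr)\bigl(f(a)-f(x)\bigr)\in[0,\,(Dh/\tau)(Dm/\tau)]\enspace .
\]
Use Lemma~\ref{lem:super} to maximize $g$ over the candidates of each live cell, and return the most profitable of the results. In the cell containing $x^*$, the result is within $D^2mh/\tau^2$ of $\val(x^*)$. The running time follows from the bound on the total size of the live cells.
\end{proof}

Next we reduce an arbitrary market to markets of this kind. Localizing with a grid is a familiar device (see, for example, \cite{hm}). The difficulty here is that the right scale is unknown, and trying the scales one at a time would cost a logarithmic factor. We handle all scales with subproblems of linear total size.

We begin with a normalization. Let $\mu$ be the largest margin of a customer. Since $\opt\ge\mu$, an optimal product has margin at least $\mu/n$, and we discard all customers of smaller margin. Two buyers of a product with positive margin differ by less than $\mu$ in every coordinate. Sort the customers along each axis, break the axis at gaps of length at least $\mu$, and group together the customers that lie in the same piece on every axis. Coordinates within a group differ by less than $n\mu$, and no profitable product sells to two groups.

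Translation by a vector with coordinate sum zero preserves margins. Translate the $g$th group so that one of its members, $c$, moves to $(s(c)+3gn\mu,-3gn\mu,0,\ldots,0)$. The groups remain separated, so solutions translate back without loss. We may therefore assume that all margins are in $[\mu/n,\mu]$ and all coordinates are $O(n^2\mu)$ in absolute value.

\begin{lem}\label{lem:local}
In $O(n\log n)$ time one can construct markets $M_1,\ldots,M_k$ with $\sum_i|M_i|=O(n)$ such that
\begin{enumerate}
\item $M_i$ lies in a cube of side $h_i$ whose points have positive margin, and $|M_i|h_i\le\opt/D$;
\item no product sells more in an $M_i$ than in the original market; and
\item some $M_i$ has a product of profit $\opt$.
\end{enumerate}
\end{lem}

\begin{proof}
A \emph{scale} is a number $h=2^i\mu$ with $i$ an integer. A \emph{grid cube} $(z,h)$ is the half-open cube with side $h$ and bottom corner $z\in h\mathbb{Z}^D$. We only use scales between $\mu/(12D^3n)$ and $\mu$. Grid indices therefore have $O(\log n)$ bits, and can be found by binary search in $O(\log n)$ time.

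A customer $c$ \emph{votes} for $(z,h)$ if
\[
  z\le c,\qquad s(z)>Dh,\qquad s(c)\le12D^3h\enspace .
\]
These conditions leave $O(1)$ choices for $h$, and they imply $0\le c_j-z_j\le12D^3h$. Each customer thus casts $O(1)$ votes, and we tally them by sorting. A cube $(z,h)$ with $v\ge1$ votes has \emph{score} $v\,s(z)$, which is at most $\val(z)\le\opt$.

We claim that some cube containing $x^*$ has score at least $\opt/4$. Let $s^*=s(x^*)$, choose the scale $h$ with $2Dh\le s^*<4Dh$, and let $(z,h)$ contain $x^*$. Then $s(z)>s^*-Dh\ge s^*/2\ge Dh$. A buyer of $x^*$ with margin at least $(2D^2+1)s^*$ exceeds $x^*$ by at least $2Ds^*$ in some coordinate $j$, and so also buys $x^*+2Ds^*e_j$. That product has at most $\opt/(2Ds^*)=f(x^*)/(2D)$ buyers. Summing over $j$, at least half the buyers of $x^*$ have margin below $(2D^2+1)s^*\le12D^3h$. They all vote for $(z,h)$, which proves the claim.

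Let $Z$ be the highest score, so that $\opt/4\le Z\le\opt$. \emph{Keep} the cubes of score at least $Z/4$; these include the cube of the claim. A kept cube $(z,h)$ with $v$ votes satisfies
\begin{equation}\label{eq:votes}
  f(z)\le\opt/s(z)\le16v\enspace .
\end{equation}
Its market consists of the buyers of $z$, with each coordinate $c_j$ replaced by $\min\{c_j,z_j+h\}$. By (\ref{eq:votes}) these markets have total size $O(n)$. Property~1 holds because $s(z)>Dh$, Property~2 because customers only move down, and Property~3 because $x^*$ keeps all its buyers in the cube of the claim.

It remains to list the buyers of each kept corner $z$. Sort the kept corners in quadtree order, so that those in any grid cube are consecutive. Assign to a customer $c$ the scale $H$ with $H/2<s(c)\le H$. Every kept corner that $c$ buys lies in $\prod_j(c_j-H,c_j]$, and this box meets at most $2^D$ grid cubes of side $H$. Locate these cubes by binary search and test $c$ against all the kept corners in them.

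To count the tests, fix a kept cube $(z,h)$ and a scale $H$. A customer of scale $H$ that is tested against $z$ is within distance $2H$ of $z$ in every coordinate. In particular, this happens only if $H\ge s(z)/(2D+1)$. Cover the region within distance $2H$ of $z$ by $O(1)$ cubes of side $H/(4D)$. If one of them contains a customer of scale $H$, its bottom corner has margin above $H/4$, so it contains at most $4\,\opt/H$ customers. Summing over $H\ge s(z)/(2D+1)$ gives $O(\opt/s(z))$ tests, which is $O(v)$ by (\ref{eq:votes}). Hence there are $O(n)$ tests in all.
\end{proof}

\begin{thm}\label{thm:approx}
For every constant $d\ge1$ and every $0<\eps\le1/2$, a product with profit at least $(1-\eps)\opt$ can be found deterministically, in any market, in time
\[
  O\bigl(n\log n+n\,\eps^{-(d-1)/2}\log^{O(1)}(1/\eps)\bigr)\enspace .
\]
The hidden constants depend only on $d$.
\end{thm}

\begin{proof}
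Apply Lemma~\ref{lem:additive}, with $\tau=\lceil\sqrt{(D+1)/\eps}\,\rceil$, to every market of Lemma~\ref{lem:local}. Return the product that earns the most in its own market. The error is at most $(D+1)\opt/\tau^2\le\eps\,\opt$, and the time bound follows from $\sum_i|M_i|=O(n)$.
\end{proof}

The $\Omega(n\log n)$ bound of \cite[Theorem~2]{gms} holds for every $d$, since one can add qualities for which every customer requires $0$. Thus Theorem~\ref{thm:approx} is optimal in the algebraic decision tree model for every fixed $\eps<1/2$.

We now turn to the dependence on $\eps$. From here on, $\Ot$ hides polylogarithmic factors in the parameters of the bound. For reductions it is easier to reverse the axes. Given a number $S$, let $y$ stand for the point $(S-y_1,-y_2,\ldots,-y_D)$. A customer $z$ then buys $y$ when $z\le y$, and the margin of $y$ is $S-\sum_jy_j$. If all customers have nonnegative coordinates and each has a zero coordinate, then the market is Pareto optimal.

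As in Chan's reduction to Klee's measure problem \cite{c}, each axis will select one vertex of a clique. The new ingredient is a background market in which all products earn almost the same profit.

\begin{thm}\label{thm:clique}
Let $d\ge2$ and $\alpha\ge0$. An $\Ot(n\eps^{-\alpha})$ time $(1-\eps)$-approximation algorithm for $\PD(d)$ yields an algorithm that detects a $(d+1)$-clique in an $N$-vertex graph in $\Ot(N^{2+2\alpha})$ time. If $d\ge3$ and the algorithm handles only Pareto-optimal markets, the time is $\Ot(N^{2+2\alpha+2/K})$, where $K$ is the even number in $\{d,d+1\}$.
\end{thm}

\begin{proof}
Let the vertices be $1,\ldots,N$, with $N$ large, and add an isolated vertex $0$. Let $A(u,v)\in\{0,1\}$ indicate adjacency, with $A(u,u)=0$. For $y\in\Gamma=\{0,\ldots,N\}^D$, let $e(y)=\sum_{i<j}A(y_i,y_j)$. Then $y$ is a clique exactly when $e(y)$ equals $b=\binom D2$.

Let $R=CN$, where $C$ is a large constant depending on $D$. For an integer $Y_0\in[0,DN]$ and an even $K\ge4$, set
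\[
  S=R+Y_0,\qquad \rho=\frac{y_1+\cdots+y_D-Y_0}{R},\qquad P(y)=1+\rho+\cdots+\rho^{K-1}\enspace .
\]
The margin of $y$ is $R(1-\rho)$, and $|\rho|\le1/(10D^2)$ on $\Gamma$. For the first statement we take $Y_0=0$ and $K=2\lceil\log_2R\rceil+6$. For the second we take $K$ as in the theorem and try several values of $Y_0$. The coefficient of $(y_1+\cdots+y_D)^i$ in $P$ is
\[
  R^{-i}\sum_{k=i}^{K-1}\binom ki(-Y_0/R)^{k-i}\enspace .
\]
In both cases the sum is at least $1/2$, if $C$ is large enough. So, as a polynomial in $y$, $P$ has nonnegative coefficients, and that of $y_iy_j$ ($i\ne j$) is at least $R^{-2}$. Let $W=\lceil\log_2N\rceil^{2D+1}$ and $\Lambda=2WR^2$. The market has two parts.

For the first part, take each $i<j$ and $u,v\in\{1,\ldots,N\}$, and place
\[
  2W+W\bigl(A(u,v)-A(u-1,v)-A(u,v-1)+A(u-1,v-1)\bigr)\ge0
\]
customers at the point whose $i$th coordinate is $u$, whose $j$th is $v$, and whose others are $0$. The sums telescope, so $2W\sum_{i<j}y_iy_j+We(y)$ of these customers buy a product $y\in\Gamma$.

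For the second part, write $\Lambda P(y)-2W\sum_{i<j}y_iy_j$ as a sum of at most $K^D$ terms $a\prod_j(y_j/N)^{\beta_j}$. The coefficients $a$ are nonnegative and sum to at most $2\Lambda$. Halton \cite{h} gives an explicit sequence in $[0,1)^D$ such that every box $\prod_j[0,t_j]\subseteq[0,1]^D$ contains $\ell\prod_jt_j\pm O(\log^D(\ell+2))$ of the first $\ell$ points. For each term, and each of the first $\lfloor a\rfloor$ points $w$ of this sequence, place a customer at the least $z\in\Gamma$ satisfying $(z_j/N)^{\beta_j}\ge w_j$ for all $j$, where $0^0=1$. The number of these customers who buy $y\in\Gamma$ is the value of the term, up to an error of $O(\log^DN)$. The total error over all terms is $O(\log^{2D}N)\le W/10$.

The market has $n=\Ot(N^2)$ customers and takes $\Ot(N^2)$ time to build. When $K\le D$, every term omits a variable, so every customer has a zero coordinate and the market is Pareto optimal. For $y\in\Gamma$ we have $f(y)=\Lambda P(y)+We(y)\pm W/10$. Since $(1-\rho)P(y)=1-\rho^K$,
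\[
  \val(y)/R=\Lambda-\Lambda\rho^K+We(y)\pm W/5\enspace .
\]

Let $T=\Lambda+Wb\le2\Lambda$. By Lemma~\ref{lem:discrete} the optimum is attained in $\Gamma$. If there is no clique, then $\opt/R\le T-4W/5$, because $K$ is even. If some clique has $\rho^K\le1/(20R^2)$, then $\opt/R\ge T-3W/10$. In that case, with $\eps=W/(5\Lambda)=1/(10R^2)$, the algorithm returns a product of profit at least $R(T-7W/10)$. Evaluating the returned product therefore distinguishes the two cases, in $\Ot(N^{2+2\alpha})$ total time.

For the first statement, every $y\in\Gamma$ has $\rho^K\le2^{-K}\le1/(20R^2)$, so one market suffices. For the second, this condition holds whenever $|\sum_jy_j-Y_0|\le R(20R^2)^{-1/K}=\Theta(N^{1-2/K})$. Hence $O(N^{2/K})$ values of $Y_0$ cover all of $\Gamma$.
\end{proof}

\paragraph{Remark.} With $\alpha=(d-1)/2$, the first bound is $\Ot(N^{d+1})$, the cost of exhaustive search. Any smaller $\alpha$ gives a polynomial improvement. To our knowledge, the only such improvements for clique detection use fast matrix multiplication \cite{np}, and the combinatorial clique conjecture asserts that no combinatorial algorithm achieves one. Under that conjecture, the exponent in Theorem~\ref{thm:approx} is the best possible for combinatorial algorithms.

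\section{A subquadratic exact algorithm for bidimensional products}
\label{sec:exact}

The \emph{$(\max,+)$-convolution} of two real sequences $A$ and $B$ of length $r$ is the sequence of values $\max_{i+j=k}(A[i]+B[j])$. Alman and Vassilevska Williams \cite{av} recently computed the $(\min,+)$-product of real matrices in truly subcubic time, and Chan, Itakura, Ma and Yu \cite{cimy} made this deterministic. By the reduction of Bremner \emph{et al.}\ \cite{bcd}, there is therefore a constant $0<\delta\le1$ such that $(\max,+)$-convolution takes $O(r^{2-\delta})$ deterministic time on a real RAM. We fix such a $\delta$ and use the algorithm as a black box.

Chan and Har-Peled \cite{ch} related this convolution to the smallest rectangle enclosing $k$ points, for a given $k$. In our problem the number of buyers is not given, and the pruning of Section~\ref{sec:prune} is what lets us avoid trying all its values.

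\begin{lem}\label{lem:two}
Given two lists of pairs $(\sigma,\kappa)$ with $\kappa\ge0$, of total size $L$, one can choose a pair from each list in $O(L\log L)$ time so as to maximize $(\sigma+\sigma')(\kappa+\kappa')$, provided that this maximum is positive.
\end{lem}

\begin{proof}
Remove duplicates, and delete every pair that is coordinatewise at most another pair of its list. This preserves a positive maximum. Order the first list by increasing $\sigma$, and hence decreasing $\kappa$. Order the second by decreasing $\sigma'$, and hence increasing $\kappa'$. As functions of the two positions, $\sigma\kappa'$ and $\kappa\sigma'$ are supermodular, while $\sigma\kappa$ and $\sigma'\kappa'$ each depend on one position only. Apply Lemma~\ref{lem:super}.
\end{proof}

Call a cell \emph{separable} if no customer cuts two of its slabs. Call a slab \emph{$r$-light} if it has at most $r$ elements and is cut by fewer than $r$ customers. Each $U_j$ can be partitioned into at most $n/r+1$ such slabs: scan it from left to right, and end a slab as soon as its values account for at least $r$ customers.

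\begin{lem}\label{lem:separable}
Let $J_1\times\cdots\times J_D$ be a separable cell with $r$-light slabs, and let the sets $X_j\subseteq J_j$ have total size $L$. The maximum profit over $X_1\times\cdots\times X_D$, if positive, can be found in $\Ot(r^{2-\delta})$ time. For $D=3$ it can also be found in $\Ot(L^2)$ time.
\end{lem}

\begin{proof}
Within the cell, whether a given customer buys depends on at most one coordinate. So, if $b$ is the top corner,
\[
  f(x)=f(b)+\sum_j\phi_j(x_j),\qquad\text{where } \phi_j(u)=f(u,b_{-j})-f(b)\in\{0,\ldots,r-1\}\enspace .
\]
Let $A_j[i]$ be the largest $u\in X_j$ with $\phi_j(u)=i$. If there is none, use $-\infty$, represented by a sufficiently negative number. The convolution of $A_1,\ldots,A_D$ gives the best margin for each number of sales, and hence the best profit. For the second bound, list the pairs $(x_1+x_2,\,f(b)+\phi_1(x_1)+\phi_2(x_2))$ and the pairs $(x_3,\phi_3(x_3))$, and apply Lemma~\ref{lem:two}.
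\end{proof}

We only need the optimal product itself in the winning cell, where the naive $O(r^2)$ time convolution recovers it.

\begin{thm}\label{thm:2d}
$\PD(2)$ can be solved exactly and deterministically, in any market, in $\Ot(n^{2-\delta/7})$ time.
\end{thm}

\begin{proof}
Let $r=\lceil n^{2/7}\rceil$, partition each axis into $O(n/r)$ $r$-light slabs, and apply Lemma~\ref{lem:columns}. The sets $X_j(Y)$, and the live cells, have total size $\Ot(n^2/r)$.

By Lemma~\ref{lem:separable}, a separable live cell of size $L$ can be searched in time $\Ot(\min\{L^2,r^{2-\delta}\})$, which is $\Ot(Lr^{1-\delta/2})$. All such cells together take $\Ot(n^2r^{-\delta/2})$ time.

Call a column \emph{tangled} if some customer cuts both its slabs. Every cell that is not separable has a tangled column. A customer cuts at most one slab per axis, so there are at most $3n$ tangled columns. Consider one of them, say $Y=J_2\times J_3$, with top corner $b$. At most $2r$ customers cut $J_2$ or $J_3$. Break $X_1(Y)$ after their first coordinates, into at most $2r+1$ runs.

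For $y\in Y$, the difference $f(u,y)-f(u,b)$ counts only customers who cut $J_2$ or $J_3$. It therefore has the same value $\kappa(y)\ge0$ for all $u$ in a run. We find the best product for the run by applying Lemma~\ref{lem:two} to the pairs $(u,f(u,b))$ and the at most $r^2$ pairs $(y_2+y_3,\kappa(y))$. Thus $X_1(Y)\times Y$ is searched in $\Ot(|X_1(Y)|+r^3)$ time.

One of these searches includes $x^*$. The total time is $\Ot(n^2r^{-\delta/2}+nr^3)=\Ot(n^{2-\delta/7}+n^{13/7})$, and $\delta\le1$.
\end{proof}

\paragraph{Remark.} Gudmundsson \emph{et al.}\ also ask about the deepest point among $n$ homothetic triangles. After an affine map, the triangles have the form $\{x\le c: s(x)=0\}$, and the task is to maximize $f(x)$ over $x\in U$ subject to $s(x)\ge0$. Given two coordinates, the least feasible value of the third is a best choice. This value is monotone along each diagonal of columns, so only $O((n/r)^2)$ cells matter. Each separable one takes $\Ot(r^{2-\delta})$ time by the convolution in Lemma~\ref{lem:separable}, and each tangled column takes $\Ot(r^2)$ time by trying all its points. With $r=\lceil n^{1/(2+\delta)}\rceil$, the total is $\Ot(n^{2-\delta/(2+\delta)})$.

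\medskip
For more qualities, we combine Lemma~\ref{lem:separable} with the partition of Overmars and Yap \cite{oy}. The resulting exponent is less than $d$ for all $d\ge3$.

\begin{thm}\label{thm:dd}
For every constant $d\ge3$, $\PD(d)$ can be solved exactly and deterministically, in any market, in $\Ot(n^{(d+3-\delta)/2})$ time.
\end{thm}

\begin{proof}
Let $r=\lceil\sqrt n\,\rceil$, and choose slabs one axis at a time. Given $J_1,\ldots,J_{j-1}$, partition $U_j$ into $O(r)$ $r$-light slabs. Then break these after $c_j$ for each of the $O(r)$ customers $c$ who cut one of $J_1,\ldots,J_{j-1}$, so that these customers cut no slab on axis $j$. Continue with each resulting slab as $J_j$. In $\Ot(nr^{D-1})$ time this partitions $U$ into $O(r^D)$ separable cells. Lemma~\ref{lem:separable} searches them all in $\Ot(r^{D+2-\delta})$ time.
\end{proof}

The last theorem shows that the use of fast convolution in Theorem~\ref{thm:2d} is unavoidable.

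\begin{thm}\label{thm:conv}
Given integer sequences $A_1,A_2,A_3$ indexed by $1,\ldots,n$ and an integer $3\le T\le3n$, computing
\[
  \max\{A_1[i_1]+A_2[i_2]+A_3[i_3]: i_1+i_2+i_3=T\}
\]
reduces in $O(n)$ time to $\PD(2)$ on a Pareto-optimal market of $3n$ customers.
\end{thm}

\begin{proof}
Add a constant to all entries so that they lie in $[3W,4W]$ for some $W\ge1$. Let $\eta=1/(100nW)$ and $A_j[0]=0$. Use reversed axes with $S=2T$. For each $j$ and each $i\ge1$, place a customer whose $j$th coordinate is $i-\eta A_j[i]$ and whose other coordinates are $0$. This market is Pareto optimal.

By Lemma~\ref{lem:discrete}, some optimal product has coordinates $i_j-\eta A_j[i_j]$ with $0\le i_j\le n$. Such a product has $I=i_1+i_2+i_3$ buyers, and its profit is
\[
  T^2-(I-T)^2+\eta I\sum_jA_j[i_j]\enspace .
\]
The last term lies in $[0,1)$, so the optimum has $I=T$. The sum $\sum_jA_j[i_j]$ is at most $8W$ if some index is $0$, and at least $9W$ otherwise. Hence $(\opt-T^2)/(\eta T)$ is the required maximum for the shifted sequences.
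\end{proof}

The problem in Theorem~\ref{thm:conv} includes testing whether a given sequence is an upper bound on a convolution. Cygan \emph{et al.}\ \cite{cmww} show that, for integers of polynomial size, a truly subquadratic algorithm for this test gives one for $(\max,+)$-convolution itself.

\section{Conclusions}
\label{sec:conclusion}

For every fixed $d$ and $\eps<1/2$, the complexity of $(1-\eps)$-approximating $\PD(d)$ is $\Theta(n\log n)$, and neither randomization nor Pareto optimality is needed for the upper bound. For arbitrary markets, the dependence on $\eps$ is $\eps^{-(d-1)/2}$ up to logarithmic factors, unless combinatorial algorithms can beat exhaustive search for cliques or algebraic methods are used. The exact problem for $d=2$ has a truly subquadratic algorithm.

Two gaps remain. For Pareto-optimal markets, Theorem~\ref{thm:clique} gives evidence only against exponents of $1/\eps$ below $(d-1)/2-1/K$, which leaves a gap of at most $1/d$. Can an algorithm exploit Pareto optimality to close it?

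The exact bounds are not known to be tight either. The known values of $\delta$ are small, and Theorem~\ref{thm:2d} loses a further factor of $7$ in the saving. Does $\PD(2)$ have the same exponent as $(\max,+)$-convolution? For $d\ge3$, the proof of Theorem~\ref{thm:clique} shows that an exact algorithm for arbitrary markets with exponent below $(d+1)/2$ would beat exhaustive search for cliques, while Theorem~\ref{thm:dd} achieves $(d+3-\delta)/2$. Where in this range does the answer lie?

\end{document}
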